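\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\parskip \medskipamount
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{\bf Random walks kept apart by a scheduler}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Place $k$ tokens on the states of a finite, irreducible and reversible Markov chain. At each step an adversary picks a token, which moves according to the chain and merges with any token it lands on. How long can the adversary postpone the moment when only one token is left? For two tokens, a classical bound of Coppersmith, Tetali and Winkler gives at most twice the maximal hitting time. We determine the best constant: it is $3/2$ for two tokens and $2$ for three, and both values are approached by simple random walks on trees. For $k$ tokens we show that the best constant lies between $\sqrt{k}/50$ and $(k+1)/2$, and that coalescence can take polynomially longer than covering. We also lower from $1$ to $3/4$ the constant in Aldous and Fill's bound on the meeting time of two independent walks.
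\newline
MSC 2020 \emph{subject classifications.} Primary 60J10; secondary 05C81.
\end{abstract}

\section{Introduction}\label{sec:intro}

Two tokens sit on a finite connected graph. At every tick of a clock an adversary points to one of them, and that token moves to a random neighbour. How long can the adversary keep them apart? By always pointing to the same token, the adversary can achieve the largest expected hitting time of the graph. One expects that a free choice of token helps, and the question is by how much.

The problem comes from the self-stabilizing token management scheme of Israeli and Jalfon~\cite{IJ}. Coppersmith, Tetali and Winkler~\cite{CTW} (see also~\cite{TW}) bounded the expected meeting time by a combination of three hitting times, and hence by twice the maximal hitting time. Bshouty, Higham and Warpechowska-Gruca~\cite{BHW} bounded the coalescence time of many tokens in terms of meeting times of fewer tokens, which gives a bound linear in the number of tokens. Without an adversary, Aldous~\cite{Aldous} proved that two independent continuous time walks meet within a constant multiple of the maximal hitting time, and Aldous and Fill~\cite[Proposition~14.5]{AF} obtained the constant~$1$. Oliveira~\cite{Oliveira} showed that a constant multiple suffices for any number of independent coalescing walks. As far as we know, the best constant in the adversarial problem has not been determined, even for two tokens.

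We work with general reversible chains. Throughout, $P$ is an irreducible transition matrix on a finite set $\Omega$ with at least two elements, reversible with respect to the probability measure~$\pi$. We write $H(x,y)$ for the expected number of steps needed to reach $y$ from $x$, with $H(x,x)=0$, and we set
\[
\thit=\max_{x,y\in\Omega}H(x,y).
\]
Tokens are placed at distinct states. A \emph{schedule} chooses one token at each step. The choice may depend on the whole past and on extra randomness, but not on future moves. The chosen token takes one step according to $P$. If it lands on another token, the two become a single token. We let $C$ be the number of steps taken until only one token remains.

\subsection{Main results}

The quantity we study is the following.

\begin{definition}
For $k\geq 2$, let $c_k$ be the supremum of $\E[C]/\thit$ over all finite irreducible reversible chains, all placements of at most $k$ tokens, and all schedules.
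\end{definition}

In this notation the bound of~\cite{CTW} reads $c_2\leq 2$. Our first result gives the exact value for two and for three tokens.

\begin{theorem}\label{thm:exact}
We have
\[
c_2=\frac32\qquad\text{and}\qquad c_3=2.
\]
Both values are unchanged if the supremum is restricted to simple random walks on trees.
\end{theorem}

Next we turn to an arbitrary number of tokens. If the adversary always moves the same token, then $C$ is the time that token needs to visit $k-1$ given states. By Matthews' bound~\cite{Matthews} its mean is at most $(1+\log k)\thit$. One might guess that no schedule does much better. This is false.

\begin{theorem}\label{thm:general}
For every $k\geq 2$,
\[
\frac{\sqrt{k}}{50}\leq c_k\leq \frac{k+1}{2}.
\]
\end{theorem}

The example behind the lower bound also separates the coalescence time from the cover time $\tcov$, that is, the largest expected time for a single walk to visit every state.

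\begin{corollary}\label{cor:cover}
For infinitely many $n$ there is a tree with $n$ vertices and a schedule such that, starting with a token at every vertex,
\[
\E[C]\geq \frac{n^{1/3}}{40(1+\log n)}\,\tcov .
\]
\end{corollary}

Theorem~\ref{thm:exact} has a consequence for walks that are not scheduled at all. Let $X$ and $Y$ be independent continuous time chains that jump according to $P$ at rates $\lambda_X$ and $\lambda_Y$, and let $M$ be the first time they occupy the same state.

\begin{theorem}\label{thm:independent}
If $\lambda_X+\lambda_Y>0$, then for all starting states
\[
\E[M]\leq \frac{3\,\thit}{2(\lambda_X+\lambda_Y)}.
\]
In particular $\E[M]\leq \frac34\thit$ when $\lambda_X=\lambda_Y=1$. In that case the constant $3/4$ cannot be replaced by any number smaller than $5/9$.
\end{theorem}

For transitive chains and unit rates the worst expected meeting time is exactly $\thit/2$, by~\cite[Proposition~14.5]{AF}. So the last assertion shows that transitive chains are not extremal.

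We do not determine $c_k$ for $k\geq4$, nor the best constant for independent walks. We expect that the lower bound in Theorem~\ref{thm:general} has the right exponent.

\begin{conjecture}
As $k\to\infty$ we have $c_k=k^{1/2+o(1)}$.
\end{conjecture}

Here is an outline of the arguments. The upper bounds use a function of two tokens that increases by one in expectation whichever of them moves. This device is due to Coppersmith, Tetali and Winkler~\cite{CTW}, and its continuous time form appears in~\cite[Chapter~14]{AF}. Reducing many tokens to pairs is in the spirit of~\cite{BHW}. What we add is the observation that the function in question is a positive semidefinite kernel, so that its initial values cannot all be very negative (Lemma~\ref{lem:gram}).

The examples for Theorem~\ref{thm:exact} are trees in which the stationary measure sits at the ends of $k$ long arms. The tokens start there, and the adversary parks them in dead ends attached to the centre, so that they meet only at states which are hard to hit. The example for Theorem~\ref{thm:general} is a comb. The adversary sweeps the tokens along its spine, always moving one of those that lag behind.

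\section{The upper bounds}\label{sec:upper}

In this section we prove that $c_k\leq (k+1)/2$. For $k=2$ and $k=3$ this is the upper half of Theorem~\ref{thm:exact}. We begin with some standard properties of the Green function
\[
g(x,y):=\sum_{z\in\Omega}\pi(z)H(z,y)-H(x,y).
\]
They can be found in~\cite[Chapters~2 and~3]{AF}, and we include the short proof.

\begin{lemma}\label{lem:green}
The function $g$ has the following properties.
\begin{enumerate}
\item[\rm(1)] $H(x,y)=g(y,y)-g(x,y)$ for all $x,y$.
\item[\rm(2)] If $x\neq y$, then $\sum_zP(x,z)g(z,y)=g(x,y)+1$.
\item[\rm(3)] The matrix $(g(x,y))_{x,y\in\Omega}$ is symmetric and positive semidefinite.
\item[\rm(4)] $g(x,y)\leq \thit$ for all $x,y$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof]
Property (1) follows from $H(y,y)=0$. Property (2) is the first step equation $H(x,y)=1+\sum_zP(x,z)H(z,y)$. Property (4) holds because the first term in the definition of $g$ is an average of hitting times and $H(x,y)\geq0$.

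For (3), write $g_y=g(\cdot,y)$, which has mean zero under $\pi$. By (2), the function $(I-P)g_y$ equals $-1$ off $y$. It also has mean zero, so
\[
(I-P)g_y=\frac{\mathbf 1_{\{y\}}}{\pi(y)}-1.
\]
Taking the inner product with $g_x$ in $\ell^2(\pi)$ gives
\[
\langle g_x,(I-P)g_y\rangle_\pi=g(y,x).
\]
By reversibility $I-P$ is self-adjoint and positive semidefinite on $\ell^2(\pi)$. Hence $g$ is a Gram matrix.
\end{proof}

A single value of $-g$ is trivially at most $\thit$. The next lemma saves a factor of $k$ on average among any $k$ states.

\begin{lemma}\label{lem:gram}
For all $k\geq2$ and $x_1,\dots,x_k\in\Omega$,
\[
-\sum_{i<j}g(x_i,x_j)\leq \frac{k-1}{2}\,\thit .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Let $D=\sum_ig(x_i,x_i)$ and $S=\sum_{i\neq j}g(x_i,x_j)$, where the second sum is over ordered pairs. Since $g$ is positive semidefinite, $D\geq -S$. By Lemma~\ref{lem:green}(1),
\[
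k(k-1)\thit\geq \sum_{i\neq j}H(x_i,x_j)=(k-1)D-S\geq -kS.
\]
Thus $-S\leq (k-1)\thit$, and the claim follows from the symmetry of $g$.
\end{proof}

\begin{proof}[\bf Proof of the upper bounds in Theorems~\ref{thm:exact} and~\ref{thm:general}]
Since $(k+1)/2$ increases with $k$, we may assume that there are exactly $k$ tokens, at $x_1,\dots,x_k$. Give them the labels $1,\dots,k$, and let a merged token carry the labels of both its parts. Write $X^i_t$ for the position after $t$ steps of the token carrying label $i$.

Fix $i<j$ and let $M_{ij}$ be the first time at which $X^i_t=X^j_t$. Let $N_{ij}(t)$ count those among the first $t\wedge M_{ij}$ steps in which the chosen token carries $i$ or $j$. We claim that
\begin{equation}\label{eq:martingale}
g\big(X^i_{t\wedge M_{ij}},X^j_{t\wedge M_{ij}}\big)-N_{ij}(t)
\end{equation}
is a martingale. Condition on the past at a time $t<M_{ij}$ and on the next choice of the schedule. There are two cases.
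\begin{itemize}
\item If the chosen token carries neither label, then neither term in~\eqref{eq:martingale} changes.
\item If it carries one of them, then $N_{ij}$ increases by one. Since $X^i_t\neq X^j_t$, Lemma~\ref{lem:green}(2) and the symmetry of $g$ show that the first term increases by one in expectation.
\end{itemize}
This proves the claim. Taking expectations in~\eqref{eq:martingale} and using Lemma~\ref{lem:green}(4), we get
\begin{equation}\label{eq:pair}
\E[N_{ij}(t)]\leq \thit-g(x_i,x_j)\qquad\text{for all }t.
\end{equation}

Now consider any of the first $C$ steps. The chosen token carries $s$ labels, for some $1\leq s\leq k-1$. The step is counted by exactly those pairs with one label on this token and one label elsewhere. There are $s(k-s)\geq k-1$ such pairs, and so
\[
(k-1)(C\wedge t)\leq \sum_{i<j}N_{ij}(t).
\]
Combining this with~\eqref{eq:pair} and Lemma~\ref{lem:gram} yields
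\[
(k-1)\,\E[C\wedge t]\leq \binom k2\thit+\frac{k-1}{2}\,\thit=\frac{(k-1)(k+1)}{2}\,\thit .
\]
Letting $t\to\infty$ completes the proof.
\end{proof}

\begin{remark}
For $k=2$, the potential of~\cite{CTW} equals $\max_zg(z,z)-g(x_1,x_2)$. The improvement from $2$ to $3/2$ therefore comes entirely from Lemma~\ref{lem:gram}. The proof also shows what an extremal example must look like. The starting states must nearly achieve equality in that lemma, and the tokens must meet at states $z$ with $g(z,z)$ close to $\thit$.
\end{remark}

\section{Sharpness for two and three tokens}\label{sec:sharp}

In this section we complete the proof of Theorem~\ref{thm:exact}. We use three standard facts about simple random walk on a finite connected graph with edge set $E$; see~\cite[Chapters~9 and~10]{LP} and~\cite[Chapter~5]{AF}.
\begin{enumerate}
\item[(F1)] For all vertices $x,y$ we have $H(x,y)+H(y,x)=2|E|R(x,y)$, where $R$ is the effective resistance.
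\item[(F2)] On a tree, hitting times add along paths. If $x$ and $y$ are neighbours, then $H(x,y)=2b+1$, where $b$ is the number of edges in the component of $x$ after the edge $xy$ is deleted.
\item[(F3)] On a tree, suppose that $z_1,\dots,z_r$ are joined to a vertex $o$ by edge-disjoint paths of lengths $\ell_1,\dots,\ell_r$. The walk started at $o$ visits $z_i$ before the other $z_j$ with probability proportional to $1/\ell_i$.
\end{enumerate}

A \emph{tooth} of length $\ell$ at a vertex $v$ is a path with $\ell$ edges attached to the graph only at $v$. Its other endpoint is its \emph{tip}.

\begin{lemma}\label{lem:star}
For every $k\geq 2$, the supremum of $\E[C]/\thit$ over simple random walks on trees, placements of $k$ tokens and schedules is at least
\[
1+\Big(1-\frac1k\Big)h,\qquad\text{where } h=\sum_{j=1}^{k-1}\frac1j .
\]
\end{lemma}

\begin{proof}[\bf Proof]
Fix integers $m\geq2$, $W>k^2$ and $N\geq1$, and set $L=km$ and $\ell=(k-1)m$. Start from a vertex $o$ and attach $k$ paths of length $L$, which we call arms, ending at $a_1,\dots,a_k$. Attach $N$ leaves to each $a_i$. Finally attach $W$ teeth of length $\ell$ to $o$. Let $V$ be twice the number of edges of this tree. We will first let $N\to\infty$ with $m$ and $W$ fixed, so that $V/N\to2k$.

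We start by bounding $\thit$. By (F2), the expected time to cross a given edge, divided by $V$, converges as $N\to\infty$. The limits are as follows.
\begin{itemize}
\item Towards $o$, the limit is $1/k$ for an edge of an arm and $0$ for any other edge.
\item Away from $o$, the limit is $(k-1)/k$ for an edge of an arm and $1$ for any other edge.
\end{itemize}
Every path in the tree first moves towards $o$ and then away from it. The first part contributes at most $L/k=m$. The second contributes at most $\max\{\ell,\,(k-1)L/k+1\}=(k-1)m+1$. Hence
\begin{equation}\label{eq:starhit}
\limsup_{N\to\infty}\frac{\thit}{V}\leq km+1 .
\end{equation}

Now place the tokens at $a_1,\dots,a_k$. The schedule has $k$ stages. In stage $i\leq k-1$ it moves the token from $a_i$ until that token reaches a tip or lands on another token. The stage \emph{succeeds} if it ends at a previously unoccupied tip. If some stage fails, the schedule continues arbitrarily. If the first $k-1$ stages succeed, then in stage $k$ it moves the token from $a_k$ until all the others have been collected.

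Suppose that the stages before stage $i\leq k-1$ have succeeded. The other tokens are then at $i-1$ tips and at $a_{i+1},\dots,a_k$, so the moving token reaches $o$ before the stage can end. By (F3) and $L\geq\ell$, the stage fails with probability at most
\[
\frac{(i-1)/\ell+(k-i)/L}{W/\ell}\leq\frac{k-1}{W}.
\]
Thus each of the $k$ stages takes place with probability at least $1-k^2/W$. Each one begins with a walk from $a_i$ to $o$, whose mean length is at least $2NL$ by (F2).

It remains to estimate the rest of stage $k$. Let $J$ be a set of $j$ tips and glue them into a single vertex. This does not affect the walk before it reaches $J$. The resistance between $o$ and the glued vertex is $\ell/j$. The expected time to go from the glued vertex to $o$ is $\ell^2$, as it is on a path of length $\ell$. By (F1), the expected time to reach $J$ from $o$ is therefore $V\ell/j-\ell^2$. After collecting one token, the moving token has to return to $o$ before it can collect another. Applying the formula with $j=k-1,\dots,1$, we conclude that
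\[
\E[C]\geq\Big(1-\frac{k^2}{W}\Big)\bigg(2kNL+\sum_{j=1}^{k-1}\Big(\frac{V\ell}{j}-\ell^2\Big)\bigg).
\]
Dividing by $V$ and using~\eqref{eq:starhit} gives
\[
\liminf_{N\to\infty}\frac{\E[C]}{\thit}\geq\Big(1-\frac{k^2}{W}\Big)\frac{km+(k-1)mh}{km+1}.
\]
The lemma follows on letting $W$ and $m$ tend to infinity.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
The bound in Lemma~\ref{lem:star} equals $1+\frac12=\frac32$ for $k=2$, and $1+\frac23\cdot\frac32=2$ for $k=3$. These are the values of $(k+1)/2$, so they match the upper bounds of Section~\ref{sec:upper}.
\end{proof}

\section{Many tokens}\label{sec:many}

Here we prove the lower bound in Theorem~\ref{thm:general}, together with Corollary~\ref{cor:cover}.

For $m\geq1$ we construct a tree $G_m$. Take a path $v_0,v_1,\dots,v_m$ and attach $m^3$ leaves to $v_0$. Then attach $m$ teeth of length $m$ to each of $v_0,\dots,v_{m-1}$. The tree has $2m^3+m\leq3m^3$ edges and diameter at most $3m$, so (F1) gives
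\begin{equation}\label{eq:combhit}
\thit\leq18m^4.
\end{equation}

The idea is that crossing an edge $v_jv_{j+1}$ takes time of order $m^3$, because of the leaves at $v_0$. On the other hand, a crossing is unlikely to reach the tip of any given tooth at $v_j$. So the adversary can make a constant fraction of the tokens in those teeth cross separately.

\begin{lemma}\label{lem:comb}
Suppose that the initial placement on $G_m$ has a token at $v_m$ and at each of the $m^2$ tips, and possibly other tokens. Then there is a schedule for which
\[
\E[C]\geq\frac{m}{25}\,\thit .
\]
\end{lemma}

\begin{proof}[\bf Proof]
The schedule has phases $j=0,\dots,m-1$. In phase $j$ it examines the $m$ tips of the teeth at $v_j$ in a fixed order. If the tip under examination still holds a token, the schedule moves that token, which merges with anything it lands on, until it first reaches $v_{j+1}$. We call this a \emph{run}. After the last phase the schedule continues arbitrarily.

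The vertex $v_m$ stays occupied during all the phases, and no run reaches it before its final step. So at least two tokens are present before each step of each run, and all these steps count towards $C$.

A run in an earlier phase stops at or before its first visit to $v_j$. Hence all $m$ tips at $v_j$ are occupied when phase $j$ begins. The $i$th of them gives rise to a run unless it was visited by one of the at most $i-1$ previous runs of the phase. Each of those runs passes through $v_j$. By (F3), conditionally on the past, it then visits this tip before $v_{j+1}$ with probability
\[
\frac{1/m}{1/m+1}=\frac1{m+1}.
\]
So the $i$th tip gives rise to a run with probability at least $(m/(m+1))^{m}\geq 1/e$. Summing over tips and phases, the expected number of runs is at least $m^2/e$.

Given that a run in phase $j$ takes place, its expected length is at least $H(v_j,v_{j+1})$, which is at least $2m^3$ by (F2). Therefore $\E[C]\geq2m^5/e$. Together with~\eqref{eq:combhit} and $9e<25$, this proves the lemma.
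\end{proof}

\begin{proof}[\bf Proof of the lower bound in Theorem~\ref{thm:general}]
Let $m=\lfloor\sqrt{k-1}\rfloor$. Then $m^2+1\leq k$, so Lemma~\ref{lem:comb} gives $c_k\geq m/25$. Moreover $2m\geq m+1\geq\sqrt k$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor:cover}]
The tree $G_m$ has $n=2m^3+m+1\leq4m^3$ vertices, so $m/25\geq n^{1/3}/40$. Matthews' bound~\cite{Matthews} states that $\tcov\leq(1+\log n)\thit$. Now apply Lemma~\ref{lem:comb} with every vertex occupied.
\end{proof}

\section{Independent walks}\label{sec:independent}

\begin{proof}[\bf Proof of Theorem~\ref{thm:independent}]
We may assume that the starting states are distinct. The jump times of $X$ and $Y$ together form a Poisson process of rate $\lambda_X+\lambda_Y$. Each jump belongs to $X$ with probability $\lambda_X/(\lambda_X+\lambda_Y)$, independently of everything else. This random choice is a schedule, and its time $C$ is independent of the gaps of the Poisson process. Hence $\E[M]=\E[C]/(\lambda_X+\lambda_Y)$, and the upper bound follows from $c_2=3/2$.

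For the last assertion we describe a chain by its jump rates. It has the required form after a change of time scale, with holding probabilities added to $P$, and this does not affect the ratio $\E[M]/\thit$. The states are $a,b$ and $1,\dots,n$. For distinct $i,j\in\{1,\dots,n\}$ the rates are
\[
q(a,i)=q(b,i)=\frac4n,\qquad q(i,a)=q(i,b)=2,\qquad q(i,j)=\frac83,
\]
and $q(a,b)=q(b,a)=0$. The chain is reversible, with $\pi(a)=\pi(b)=1/4$ and $\pi(i)=1/(2n)$.

We first compute the hitting times. The first step equations for the target $b$ are
\[
H(a,b)=\frac14+H(i,b),\qquad 4H(i,b)=1+2H(a,b),
\]
so $H(i,b)=3/4$ and $H(a,b)=1$. The target $a$ is symmetric. For a target $j\neq i$ we have
\[
H(a,j)=\frac14+\Big(1-\frac1n\Big)H(i,j),\qquad\Big(4+\frac83\Big)H(i,j)=1+4H(a,j),
\]
so $H(i,j)\to3/4$ and $H(a,j)\to1$ as $n\to\infty$. Thus $\thit\to1$.

Let $u$, $v$ and $w$ be the expected meeting times of two independent copies started from $(a,b)$, $(a,i)$ and $(i,j)$ respectively. Conditioning on the first jump gives
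\[
8u=1+8v,\qquad 8v=1+2u+4\Big(1-\frac1n\Big)w,\qquad\Big(8+\frac{16}3\Big)w=1+8v.
\]
The limiting system as $n\to\infty$ has the unique solution $u=5/9$, $v=31/72$, $w=1/3$. Therefore $u/\thit\to5/9$, which completes the proof.
\end{proof}

\end{document}
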